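# Valid *t*-ratio Inference for IV in Finite Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $tF$ procedure of Lee, McCrary, Moreira and Porter compares the IV $t$-ratio with a critical value that depends on the first-stage $F$. It treats the reduced-form covariance matrix as known, and it over-rejects at every finite sample size. Under normal structural errors, I construct a $tF$ test whose size is exactly $\alpha$ for every number $\nu$ of residual degrees of freedom, with no restriction on instrument strength or endogeneity. At the 5 percent level it converges to the original procedure as $\nu\to\infty$, and the proof covers that limit. I also find sharp bounds on valid critical values for small and for large $F$. In particular, at the 5 percent level no threshold for $F$ justifies the Student critical value when $2\le\nu\le35$, while some threshold does when $\nu\ge36$.

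## 1 Introduction

Take a linear model with one endogenous regressor $X$, one instrument $Z$ and covariates $W$,
$$Y=X\beta+W\gamma+u. \tag{1}$$
Applied papers usually report the 2SLS $t$-ratio and the first-stage $F$ statistic. Lee, McCrary, Moreira and Porter (2020, 2022), henceforth LMMP, show how to base weak-instrument-robust inference on these two numbers. Result 3 of their 2020 paper gives a function $c$ with $\Pr[t^2>c(F)]\le0.05$. The function is constructed at perfect endogeneity and checked numerically elsewhere.

That guarantee concerns a limit experiment in which the covariance matrix of the reduced-form estimates is known. The same is true of the $VtF$ refinement of Lee, McCrary, Moreira, Porter and Yap (2023) and of the analysis in Angrist and Kolesár (2024). By contrast, the test of Anderson and Rubin (1949) is exact in finite samples under normal errors, but it cannot be computed from $t$ and $F$.

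This paper asks two questions. 1) Does $tF$ have an exact finite-sample counterpart? 2) How small can its critical values be?

The answer to the first is yes, at every level and sample size. I show that perfect endogeneity is the worst case in finite samples whenever the rejection region is convex in $(1/|t|,1/|f|)$. I then derive a finite-sample version of the equation defining $tF$ and prove that its solution has this convexity.

For the second question I give sharp constants at both ends of the range of $F$. They show that replacing 1.96 by a Student quantile is not enough in small samples.

Several ingredients come from earlier work. The focus on perfect endogeneity goes back to Stock and Yogo (2005). Solving for a curve that is exact in that case is the idea of LMMP. The conditioning argument follows Moreira (2003). Local existence of the curve uses the theorem that Fefferman (2021) proved for the LMMP equation, which he notes is a special case of results of Baldomá, Fontich, de la Llave and Martín (2007). The need for infinite critical values is due to Dufour (1997).

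Section 2 describes the setting, Section 3 states the results, Section 4 proves them, and Section 5 concludes.

## 2 Inference for IV: The Finite-Sample Setting

There are $N$ observations, $(Z,W)$ is fixed with full column rank, and $\nu=N-\operatorname{rank}(W)-1\ge1$. Assume
$$u\sim N(0,\omega^2I_N),\qquad X=X^*+\delta u, \tag{2}$$
where $\delta$ is any constant and $X^*$ is any random vector independent of $u$. This includes the usual model with jointly normal errors. It also allows a nonlinear first stage and omitted instruments.

Let $t$ be the conventional 2SLS $t$-ratio at the true $\beta$, let $f$ be the first-stage $t$-ratio, and let $F=f^2$. Both variance estimates use the divisor $\nu$. The *size* of a test is the supremum of its null rejection probability over (2).

I write $\nu=\infty$ for the experiment of LMMP, which covers consistent robust variance estimators. In it, $(\tau,f)$ is bivariate normal with means $(0,f_0)$, unit variances and correlation $\rho$, and
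$$t^{-2}=\tau^{-2}-2\rho/(\tau f)+f^{-2}.$$
Size is then a supremum over $(\rho,f_0)$.

Let $S$ and $\varphi$ be the upper tail and density of Student's distribution with $\nu$ degrees of freedom. Define $z$, $q$ and $b_0$ by
$$S(z)=\alpha/2,\qquad q=z^2,\qquad S(b_0)=\alpha.$$

A **convex rule** rejects when
$$|f|>w(h),\qquad h=|f/t|,$$
where $w\ge0$ is convex and nondecreasing on $[0,\infty)$ and $w(h)/h$ is nonincreasing. These properties are preserved by taking maxima. The threshold rule $\{t^2>\bar c,\ F>\bar F\}$ is the convex rule with $w(h)=\max\{\sqrt{\bar F},\sqrt{\bar c}\,h\}$.

If $w$ is strictly increasing, the rule is $t^2>c(F)$, where $c(F)=F/[w^{-1}(\sqrt F)]^2$ for $F>w(0)^2$ and $c(F)=\infty$ otherwise.

## 3 Finite-Sample Inference: Results and Implications

### 3.1 The worst case

Let $\xi$ be standard normal and independent of the chi variable $\chi_\nu$. Set
$$R_w(\mu)=\Pr\big[\,|\mu+\xi|>w(|\mu/\xi|)\,\chi_\nu/\sqrt\nu\,\big],$$
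with $\chi_\nu/\sqrt\nu=1$ if $\nu=\infty$. This is the rejection probability under perfect endogeneity with first-stage strength $\mu$.

**Result 1.** *For $1\le\nu\le\infty$, the size of a convex rule is $\sup_{\mu\ge0}R_w(\mu)$.*

In particular, the exact size of any threshold rule is found by maximizing a one-dimensional integral.

### 3.2 The finite-sample $tF$ procedure

The basic curve $w_0$ satisfies $w_0(0)=z$ and
$$w_0(h)=b(1+h),\quad\text{where}\quad a=\frac{w_0(\eta)}{1-\eta},\quad S(a)+S(b)=\alpha,\quad h=\eta\,\frac{y(a)}{y(b)}. \tag{3}$$
Here $y(\tau)=\tau/\sqrt{1+\tau^2/\nu}$.

For $\alpha\le0.05$, Section 4 constructs a convex solution for all $\eta\in[0,1)$. For larger $\alpha$, I use the solution on a short interval $[0,H]$ and continue it by its tangent line. Let $c_0$ be the critical value function of $w_0$. For $0\le d<z$ define
$$c(F)=\max\Big\{c_0(F),\ \frac{qF}{(\sqrt F-d)^2}\Big\}\ \text{ for }F>q,\qquad c(F)=\infty\ \text{ for }F\le q. \tag{4}$$

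**Result 2.** *Let $0<\alpha<1$, and in (a)–(c) let $2\le\nu\le\infty$.*

*(a) There is a smallest $d_{\nu,\alpha}\in[0,z)$ such that the test $t^2>c(F)$ has size exactly $\alpha$ for every $d\in[d_{\nu,\alpha},z)$.*

*(b) If $\alpha\le0.05$, then $d_{\nu,\alpha}\le2b_0-z$.*

*(c) If $\alpha=0.05$, then $d_{\nu,\alpha}=0$ for $\nu=\infty$ and for all sufficiently large $\nu$. With $d=0$, the function (4) at $\nu=\infty$ is the $tF$ function of LMMP, and the finite-sample functions converge to it pointwise.*

*(d) If $\nu=1$, the test $\{t^2>q,\ F>q\}$ has size exactly $\alpha$.*

Thus $\hat\beta_{IV}\pm\sqrt{c(F)}\,\widehat{SE}$ has finite-sample coverage of at least $1-\alpha$. It is bounded exactly when $F>q$, as is the exact Anderson–Rubin set. Its critical value tends to the Student quantile as $F\to\infty$.

Part (b) gives an explicit valid choice of $d$, and Result 1 reduces the best choice to a calculation with $R_w$.

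### 3.3 How small can the critical values be?

Define
$$C_0=\frac{(\nu-1)q^3}{\nu+q},\qquad C_\infty=\frac{q^2[(\nu-1)q-4\nu]}{\nu+q}.$$
At $\nu=\infty$ these are $q^3$ and $q^2(q-4)$.

**Result 3.** *Let $2\le\nu\le\infty$ and $0<\alpha<1$.*

*(a) Suppose $c$ is nonincreasing and the test $t^2>c(F)$ has size at most $\alpha$. Then $c(F)=\infty$ for $F<q$, $c\ge q$ everywhere, and*
$$\limsup_{F\downarrow q}\,(F-q)c(F)\ge C_0,\qquad \limsup_{F\to\infty}F\,[c(F)-q]\ge C_\infty.$$

*(b) The function (4) satisfies $(F-q)c(F)\to C_0$ as $F\downarrow q$. For every $C\ge0$ with $C>C_\infty$, there is a convex rule of size $\alpha$ whose critical value equals $c_0(F)$ near $q$ and equals $qF/(F-C/q)$ for all large $F$.*

Taking $C=0$, some rule $\{t^2>q,\ F>\bar F\}$ is valid if $(\nu-1)q<4\nu$. By (a), none is valid if $(\nu-1)q>4\nu$. This is the finite-sample form of LMMP's comparison of $q$ with 4.

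At the 5 percent level, Student tables give $q>4\nu/(\nu-1)$ for $2\le\nu\le35$ and the reverse for $36\le\nu\le60$. For $\nu\ge61$ we have $q<4$. The two sides are 4.1213 and 4.1176 at $\nu=35$, and 4.1132 and 4.1143 at $\nu=36$. Hence **the threshold 104.7 of LMMP has a finite-sample counterpart if and only if $\nu=1$ or $\nu\ge36$.**

**Remark.** The proof of (a) shows that the original 5 percent $tF$ test has size at least $2S(1.96)$. This is 0.107, 0.078 and 0.064 at $\nu=5$, 10 and 20.

## 4 Derivations

For $\tau>0$ write
$$\sigma=\sqrt{1+\tau^2/\nu},\qquad y=\tau/\sigma,\qquad e=y^2/\nu=1-\sigma^{-2},\qquad V=\sigma^\nu,$$
$$\kappa=(1-1/\nu)y^2,\qquad k=(1+1/\nu)y^2=-\tau\varphi'/\varphi.$$
Then $\varphi\propto1/(\sigma V)$, $\ d\log y/d\log\tau=1-e$, and $d\log V/d\log\tau=y^2$. At $\nu=\infty$ all expressions are read as limits, so that $\sigma=1$ and $V=\exp(\tau^2/2)$.

### 4.1 The worst case: Result 1

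Let $\nu<\infty$ and partial out $W$. Let $u_0,X_0$ be the coordinates of $u,X$ along the instrument, and let $u_1,X_1\in\mathbb R^\nu$ be the remaining coordinates. Then
$$|t|=\frac{\sqrt\nu}{\|D\|},\qquad |f|=\frac{\sqrt\nu}{\|B\|},\qquad\text{where}\quad B=\frac{X_1}{X_0},\quad D=\frac{u_1}{u_0}-B.$$
The rule rejects when $\|B\|\,w(\|D\|/\|B\|)<\sqrt\nu$. It accepts if this expression is undefined.

Suppose $\delta\ne0$. By scale invariance take $\delta=\omega=1$. Condition on $X^*$ and $u_0$, and put $\mu=X_0^*$ and $h_0=|\mu/u_0|$. The function $w$ has a supporting line $l_0+l_1h$ at $h_0$ with $l_0,l_1\ge0$. Rejection therefore implies $l_0\|B\|+l_1\|D\|<\sqrt\nu$.

Now $X_0B=u_1+X_1^*$ and $X_0D=(\mu/u_0)u_1-X_1^*$. By the triangle inequality, rejection implies
$$\big\|w(h_0)u_1+\big(l_0-l_1\operatorname{sgn}(\mu/u_0)\big)X_1^*\big\|<\sqrt\nu\,|\mu+u_0|.$$
Shifting a centered spherical normal vector cannot increase the probability of a centered ball (Anderson, 1955). The conditional rejection probability is thus at most $\Pr[w(h_0)\|u_1\|<\sqrt\nu\,|\mu+u_0|]$, with equality if $X_1^*=0$. Averaging over $u_0$ gives the bound $R_w(\mu)=R_w(|\mu|)$.

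The rejection region is open, so Fatou's lemma extends the bound to $\delta=0$. It also shows that the supremum is approached by nondegenerate normal models.

For $\nu=\infty$ and $\rho\ne0$, the variable $\mu=f/\rho-\tau$ is independent of $\tau$. We have $f=\rho(\tau+\mu)$ and $f^2/t^2=\rho^2\mu^2/\tau^2+1-\rho^2$. Hence
$$|f|\le|\tau+\mu|,\qquad |t|\le|\tau(\tau+\mu)/\mu|.$$
The right sides are the statistics at $\rho=1$ and $f_0=\mu$. The rule is monotone in $|t|$ and $|f|$, so the bound follows. Fatou's lemma handles $\rho=0$. ∎

### 4.2 Conditioning under perfect endogeneity

Take $\delta=\omega=1$, $X_1^*=0$ and $X_0^*=\mu\ge0$. The Student variable $\tau=\sqrt\nu\,u_0/\|u_1\|$ is independent of
$$Q=\frac{\sqrt\nu\,\mu}{(u_0^2+\|u_1\|^2)^{1/2}}\ \sim\ \frac{\sqrt\nu\,\mu}{\chi_{\nu+1}}.$$
Direct substitution gives $f=\tau+Q\sigma(|\tau|)$ and $h=Q/y(|\tau|)$. At $\nu=\infty$ the same formulas hold with $Q=\mu$.

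Let $p_w(Q)$ be the conditional rejection probability. By Result 1, a convex rule is valid if $p_w\le\alpha$ everywhere. Rejections are of three kinds:

1. $\tau>0$ and $\tau(1+h)>w(h)$;
2. $\tau<0$, $h<1$ and $|\tau|(1-h)>w(h)$;
3. $\tau<0$, $h>1$ and $|\tau|(h-1)>w(h)$.

In the first two kinds, the left side increases with $|\tau|$ and the right side does not. These rejections therefore form half-lines $\tau>b$ and $\tau<-a$, the second possibly empty. Equation (3) says that under $w_0$ they have total probability $\alpha$ at $Q=\eta y(a)=hy(b)$.

If $w(h)\ge zh$, the third kind requires $|\tau|>z$ and hence $Q>y(z)$.

### 4.3 The curve near $h=0$

I use Theorem 1.1 of Fefferman (2021). Let $\Phi$ be a $C^\infty$ map near the origin of the form
$$\Phi(x_1,x_2)=(x_1+x_1^2+mx_1x_2,\ -x_2+lx_1x_2)+O(\|x\|^3),\qquad m\in\mathbb R,\ l>0.$$
Then there is a $C^\infty$ graph $\Gamma$ over an interval $[0,\epsilon]$, with $x_2=O(x_1^3)$, such that $\Phi^{-1}(\Gamma)\subset\Gamma$. Any graph with this invariance and with $x_2=o(x_1^{2/3})$ agrees with $\Gamma$ near the origin.

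Equation (3) defines a map $(\eta,z+\zeta)\mapsto(h,z+\zeta')$, where $z+\zeta'=b(1+h)$. Evaluate $e,k,\kappa$ at $z$. Up to third-order terms, $b-z=-(a-z)+k(a-z)^2/z$, and so
$$h=\eta+\frac{2(1-e)}{z}\,\eta(z\eta+\zeta),\qquad \zeta'=-\zeta-2e\eta(z\eta+\zeta)+\frac kz(z\eta+\zeta)^2.$$
In the coordinates $x_1=2(1-e)\eta$ and $x_2=\zeta-z\kappa\eta^2/2-k\zeta^2/(2z)$, the map has the required form with $l=q$.

Thus (3) has a smooth local solution, unique near 0 among Lipschitz solutions, and
$$w_0(h)=z+\tfrac12z\,\kappa(z)\,h^2+O(h^3). \tag{5}$$
For $\nu\ge2$ it is strictly convex near 0. Its tangent continuation from a small $H$ is a convex rule with slope below $z$. Expansion (5) also gives $(F-q)c_0(F)\to q^2\kappa(z)=C_0$.

### 4.4 The whole curve is convex

In this subsection $\alpha\le0.05$ and $\nu\ge2$. I use two facts about Student quantiles:
$$k(b_0)\ge2.4,\qquad (1-1/\nu)q\ge3.6. \tag{6}$$
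The first is equivalent to $b_0^2\ge2.4\nu/(\nu-1.4)$. For $\nu\ge16$ both follow from $b_0^2\ge2.705$ and $q\ge3.841$. For $\nu\le15$ they are read from the tables at $\alpha=0.05$. It follows that $y^2\ge1.6$ and $\kappa\ge0.8$ for $\tau\ge b_0$.

**Lemma.** *Let $w$ be smooth on $[0,H]$, with $H>0$, $w(0)=z$, $w'(0)=0$, $w''\ge0$ and $(w/(1+h))'<0$. Suppose that each point of its graph with $h>0$ is the image under (3) of an earlier point. Then $w''(H)>0$.*

*Proof.* Extend $w$ as an even function. For signed $h>-1$ in its domain, put $\tau=w/(1+h)$ and $Q=hy(\tau)$, and define
$$r=\frac{w'}{w-hw'},\qquad E=\frac{h(1-r)}{(1+h)(1+rh)},\qquad n=1-(1-e)E,$$
$$P=\frac{hn}{E}=1+eh+\frac{(1+h)^2r}{1-r}.$$
The function $r$ is odd, $|r|<1$, and $r'=ww''/(w-hw')^2\ge0$. We have $0<n\le1$ for $h>0$ and $n\ge1$ for $h<0$. Differentiation gives
$$\frac{d\log\tau}{dh}=-\frac Eh,\qquad \frac{dQ}{dh}=yn,\qquad \frac{d\log\tau}{dQ}=-\frac1{yP}.$$

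By (3), the values of $S(\tau)$ at $Q$ and $-Q$ sum to $\alpha$. Since $dS(\tau)/dQ\propto1/(VP)$, the function $VP$ is even in $Q$. Using $eh=yQ/\nu$, we find
$$\frac{d\log(VP)}{dQ}=Kr'-A+J-\frac{Q}{\nu\sigma^2P^2},$$
where
$$K=\frac{1+h}{yn^2(1-r)(1+rh)},\qquad A=\frac{\kappa}{yP},\qquad J=\frac{2r}{yn^2(1+rh)}.$$

For $Q>0$, let the subscripts $+$ and $-$ denote values at $Q$ and $-Q$. The arguments of $w$ at these points are $h$ and $-\eta$, with $\eta<h$. The values of $\tau$ are $b$ and $a$, with $b_0<b<z<a$. Put
$$x=\frac ba,\qquad \lambda=\frac{\sigma_-P_-}{\sigma_+P_+}=\Big(\frac{\sigma_+}{\sigma_-}\Big)^{\nu-1},\qquad G=\frac{A_+}{A_-}=x\lambda=\frac{y_+V_+}{y_-V_-}.$$
The derivative of $\log(VP)$ is odd, so
$$K_+r'(h)+K_-r'(\eta)=A_-(1+G-M), \tag{7}$$
where
$$M=\frac{J_+-|J_-|+L}{A_-},\qquad L=\frac{Q(1-\lambda^2)}{\nu\sigma_-^2P_-^2}.$$
The plan is to bound $r'(\eta)$ from above by applying (7) one step earlier, and then to deduce $r'(h)>0$.

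**Step 1: $A_-$ is nondecreasing in $Q$, and $G$ is convex in $Q$.**

With $s=r(\eta)$ we have $P_-=1-e_-\eta-(1-\eta)^2s/(1+s)$. Both $e_-$ and $s$ are nondecreasing in $\eta$, and $s<1$. Therefore
$$\frac{dP_-}{d\eta}\le1-e_-\le(1-e_-)n_-=P_-\frac{d\log y_-}{d\eta}.$$
So $A_-\propto y_-/P_-$ is nondecreasing.

Next, $A_+$ is nonincreasing, because each term in
$$\frac{P_+}{y_+}=\frac1{y_+}+\frac Q\nu+\frac{(1+h)^2r(h)}{y_+(1-r(h))}$$
is nondecreasing. Since $d\log(yV)/d\log\tau=1+\kappa$,
$$-G'(Q)=A_+\big[1+1/\kappa_-+G+G/\kappa_+\big].$$
Each term in brackets is nonincreasing. For the last, $G/\kappa_+\propto(V_+/y_+)/(y_-V_-)$, and $V/y$ increases with $\tau$ because $y^2>1$. Hence $G$ is convex, with $G(0)=1$.

**Step 2: $0\le M<\min\{11/16,\ 1-G^2\}$.**

We have $QJ=2rh/[n^2(1+rh)]$. Together with $r(h)h\ge s\eta$ and $n_+\le n_-$, this gives $J_+\ge|J_-|$. So $M\ge0$.

The identity $\sigma^2(1+eh)^2=1+(w^2-Q^2)/\nu$ and the inequality $w(h)\ge w(\eta)$ give
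$$\sigma_+(1+e_+h)\ge\sigma_-(1-e_-\eta)\ge\sigma_-P_-.$$
Thus $1+e_+h\ge\lambda P_+$. Also $(1+h)n_+\ge1+e_+h$, because $E_+\le h/(1+h)$. Therefore
$$J_+=\frac{2(P_+-1-e_+h)}{(1+h)n_+y_+P_+}\le\frac{2(1-\lambda)}{\lambda y_+P_+}=\frac{2x(1-\lambda)}{\kappa_+}A_-.$$

Bernoulli's inequality and (6) give $(1+e_+j)^{(\nu+1)/3}\ge1+0.8j$ for $j\ge0$. Writing $\varrho=(0.8+0.2x^2)^{1/2}\le1$, we obtain
$$\frac{1-\lambda}{\kappa_+}=\frac12\int_0^{x^{-2}-1}\frac{dj}{(1+e_+j)^{(\nu+1)/2}}\le\frac12\int_0^{x^{-2}-1}\frac{dj}{(1+0.8j)^{3/2}}=\frac{1-x^2}{\varrho(x+\varrho)}\le\frac{1-x}{\varrho^2}.$$

For the remaining term, $L/A_-\le|E_-|/[(\nu-1)\sigma_-^2]$. Here $|E_-|\le2\eta/(1-\eta^2)$ and $\sigma_-^2\ge a^2/\nu\ge q/[\nu(1-\eta)^2]$. Using (6) again,
$$M\le\frac{2x(1-x)}{0.8+0.2x^2}+\frac{\eta(1-\eta)}{1.8(1+\eta)}. \tag{8}$$
The first term is at most $0.591$, since $2.1182x^2-2x+0.4728$ has negative discriminant. The second is at most $(3-2\sqrt2)/1.8<0.096$. Hence $M<11/16$.

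It remains to treat $G^2>5/16$. Since $\kappa\ge0.8$, we have $\lambda\le x^{0.8}$. So $G^2\le x^3$ and $x>2/3$. Also $1-\eta=w(\eta)/a\ge x$. Then (8) gives
$$M\le(1-x)(2.25x+0.56)<(1-x)(1+x+x^2)\le1-G^2.$$

**Step 3: $T:=K_-r'(\eta)/A_-\le G+\max\{5/16,\ G^2\}$.**

Let the subscript $*$ denote values at the argument $+\eta$. Put
$$v=\frac{y_*}{y_-},\qquad m=\frac{n_*}{n_-},\qquad \ell=\frac{A_*}{A_-},\qquad g=\frac{E_*}{|E_-|}=\frac{(1-\eta)(1-s)}{(1+\eta)(1+s)}.$$
The definitions give $Q_*=vQ$, $\ m\ell=vg$ and $K_-/K_*=m^3\ell$. Also $m\le1$ and $g\le\tau_*/a\le v\le1$.

Apply (7) at $vQ$. By Steps 1 and 2, $K_*r'(\eta)\le A_-(vQ)+A_*\le A_-+A_*$. Moreover, $A_*=G(vQ)A_-(vQ)$. Using the convexity of $G$,
$$T\le m^3\ell(1+\ell),\qquad \ell\le G(vQ)\le U:=1-v(1-G).$$

If $vg\le1/4$, then $T\le m\ell+(m\ell)^2\le5/16$, as required.

Otherwise $g>1/4$ and $v>1/2$. Set
$$\theta=\frac1v-v=\frac{4\eta}{(1-\eta^2)\sigma_-\sigma_*}<\frac32.$$
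Since $|E_-|\ge\eta/(1-\eta^2)$,
$$\frac1m\ge1+\frac{|E_-|}{\sigma_-^2}+\frac{g|E_-|}{\sigma_*^2}\ge1+\frac{2\sqrt g\,|E_-|}{\sigma_-\sigma_*}\ge1+\frac\theta4.$$
Thus $T\le\psi(G):=U(1+U)/(1+\theta/4)^3$. Fix $v$ and consider three cases.

* At $G=0$, $U(1+U)=(1-v)(2-v)\le0.54\,\theta$, because $v^2-1.46v+0.54>0$. The function $\theta/(1+\theta/4)^3$ increases on $[0,2]$. So $\psi(0)\le0.81/1.375^3<5/16$.
* For $G\ge1/2$,
$$U(1+U)-G(1+G)\le(1-v)+\tfrac14(1-v)^2\le\tfrac12\theta\le\tfrac34\theta\,G(1+G).$$
So $\psi(G)\le G+G^2$.
* On $[0,1/2]$, the function $\psi(G)-G$ is convex. By the first two cases it is at most $5/16$.

This proves Step 3. Now (7) gives $K_+r'(h)/A_-=1+G-M-T>0$. Taking $h=H$ proves the lemma. ∎

**Continuation.** Start with a short arc of the local solution and apply the map (3) to its points with $\eta<1$. Along the arc, $a$ and $h$ have positive derivatives in $\eta$, and $b=w_0(h)/(1+h)$ has a negative derivative. The image is therefore a smooth graph extending the arc. By the lemma, $w_0''$ has no first zero on it, so it is strictly convex and the step can be repeated.

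The ratio $h/\eta=y(a)/y(b)$ exceeds 1 and increases with $\eta$. After finitely many steps, all $\eta\in[0,1)$ are covered. This defines $w_0$ on $[0,\sqrt\nu/y(b_0))$, and $b\downarrow b_0$ at the right end.

For finite $\nu$, set $w_0(h)=b_0(1+h)$ from that point on. Convexity is preserved, because $w_0'<b$ along the arc.

The result is a convex rule with $w_0\ge b_0(1+h)$ and slopes at most $b_0$. For every $Q>0$, its rejections of the first two kinds have total probability $\alpha$. When $Q\ge\sqrt\nu$, they consist of $\tau>b_0$ alone.

### 4.5 Size of the procedure: Results 2(a), (b) and (d)

The test (4) is the convex rule $w=\max\{w_0,\ zh+d\}$. Since $w(0)=z$, we have $R_w(0)=\alpha$, so its size is at least $\alpha$.

**Part (a).** Choose $Q_0\in(0,y(z)]$ so that (3) covers all $Q\le Q_0$. For these $Q$ there are no rejections of the third kind, and $p_w(Q)\le\alpha$.

Let $Q>Q_0$ and $\zeta=z-d$. A positive rejection has $\tau>z-\zeta/(1+h)$, and hence $\tau>z-\zeta y(z)/Q$.

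A negative rejection with $|\tau|\le z+1$ has $h\ge Q_0/y(z+1)$. For all small $\zeta$ it satisfies
$$(|\tau|-z)\,|1-h|>2z\min\{h,1\}-\zeta\ge\epsilon,$$
where $\epsilon\in(0,1)$ does not depend on $Q$ or $\zeta$. Then $|\tau|>z$, so $|1-h|\le Q/Q_0$ and $|\tau|>z+\epsilon Q_0/Q$. Therefore
$$p_w(Q)\le\alpha+\frac{\zeta y(z)\varphi(0)-\epsilon Q_0\varphi(z+1)}{Q}\le\alpha$$
when $\zeta$ is small. By Result 1, some $d<z$ is valid.

As $d'\downarrow d$, the rejection regions increase to the region for $d$. So the valid values form an interval that contains its left endpoint.

**Part (b).** We have $(\tau\varphi/y^2)'=-(1+\kappa)\varphi/y^2\le-\varphi$, so $\tau\varphi/S\ge y^2$. Thus $\tau^{1.6}S(\tau)$ is nonincreasing for $\tau\ge b_0$. In particular $z\le2^{1/1.6}b_0<1.6\,b_0$, so $d=2b_0-z$ lies in $(0,z)$.

Fix $Q$. If there are no rejections of the third kind, then $p_w(Q)\le\alpha$ by Section 4.4. Otherwise let $a$ be the infimum of $|\tau|$ over such rejections. Put $h=Q/y(a)>1$ and $\theta=(h-1)/(h+1)$.

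Every negative rejection has $|\tau|\ge a$. From $a(h-1)\ge zh+d$ we get $a\ge z+b_0(1/\theta-1)$. By Bernoulli's inequality,
$$S(a)\le\frac\alpha2\Big(\frac za\Big)^{1.6}\le\frac{\alpha/2}{1+1.6\,(b_0/z)(1/\theta-1)}\le\frac{\theta\alpha}2.$$

A positive rejection with $\tau<z$ has $Q/y(\tau)>h$. Hence every positive rejection has
$$\tau>\frac{zh+d}{1+h}=(1-\theta)b_0+\theta z.$$
Since $S$ is convex on $(0,\infty)$, this event has probability at most $\alpha-\theta\alpha/2$. So $p_w(Q)\le\alpha$, and Result 1 applies.

**Part (d).** The test is the convex rule $w=z\max\{1,h\}$, and again $R_w(0)=\alpha$. Write $\tau=\tan\vartheta$, with $\vartheta$ uniform on $(-\pi/2,\pi/2)$, and $z=\tan\vartheta_0$.

If $Q<1$, then $f=(\sin\vartheta+Q)/\cos\vartheta$ is increasing. It equals $\pm z$ at $\pm\vartheta_0-\arcsin(Q\cos\vartheta_0)$. So $\Pr[F>q\mid Q]=\alpha$.

If $Q>1$, put $\phi=\pi/2-|\vartheta|$. Then $t^2>q$ means $z\tan\phi<1\pm Q^{-1}\cos\phi$, with the sign of $\vartheta$. The suprema $\phi_\pm$ of these two sets satisfy the corresponding equalities, and $\phi_+>\phi_-$. Hence $\tan\phi_++\tan\phi_-<2/z$. Convexity of the tangent gives $\phi_++\phi_-<2\arctan(1/z)=\pi\alpha$. So $\Pr[t^2>q\mid Q]\le\alpha$. ∎

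### 4.6 Sharpness: Result 3

**An expansion.** For $C\ge0$, the critical value $qF/(F-C/q)$ corresponds to $w_C(h)=(qh^2+C/q)^{1/2}$. Let $\epsilon=1/Q$ be small, and let $b(\epsilon)$ be the root near $z$ of
$$b\,[1+\epsilon y(b)]=\big[q+C\epsilon^2y(b)^2/q\big]^{1/2}.$$
The rule accepts on $[-b(-\epsilon),b(\epsilon)]$. It rejects elsewhere, apart from an event of exponentially small probability when $\nu=\infty$.

With $j(\tau)=\tau y(\tau)$ and all functions evaluated at $z$,
$$b(\epsilon)=z-\epsilon j+\epsilon^2\big[jj'+Cy^2/(2z^3)\big]+O(\epsilon^3).$$
Also $(j^2\varphi)'=zy^2\varphi\,[4-(\nu+3)e]=-y^2\varphi\,C_\infty/z^3$. Therefore
$$S(b(\epsilon))+S(b(-\epsilon))=\alpha+\frac{y^2\varphi}{z^3}\cdot\frac{C_\infty-C}{Q^2}+O(Q^{-4}). \tag{9}$$
The remainder is uniform for large $\nu$, since these functions are smooth in $1/\nu$.

**Part (a).** Work under perfect endogeneity. As $\mu\to0$, we have $|t|\to\infty$ and $f\to\tau$. So if $c(F_1)<\infty$, the size is at least $2S(\sqrt{F_1})$, which forces $F_1\ge q$. As $\mu\to\infty$, we have $F\to\infty$ and $|t|\to|\tau|$, which forces $c\ge q$.

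Suppose the bound at $F\downarrow q$ fails. Then for some $\theta<1$ we have $c\le\theta^2c_0$ just to the right of $q$, and $c$ is bounded thereafter. For small $Q$ and $|\tau|\ge z/2$, the ratio $h$ is small, so the test rejects whenever $|f|>w_0(\theta h)$.

By (5), this moves the rejection boundaries of $w_0$ inward by an amount of order $Q^2$. The conditional rejection probability is thus at least $\alpha+\epsilon Q^2$ on some interval $(0,Q_0]$, for some $\epsilon>0$. As $\mu\to0$, the expectation $\mathbb E[Q^2;Q\le Q_0]$ is at least a positive multiple of $\mu^2$. Meanwhile $\Pr[Q>Q_0]=O(\mu^{\nu+1})=o(\mu^2)$. The test over-rejects, a contradiction.

Suppose the bound at infinity fails. Then $c(F)\le qF/(F-C/q)$ for all $F\ge F_1$, for some $F_1$ and some $C\in[0,C_\infty)$. By (9), the rejection probability of $w_C$ exceeds $\alpha$ by an amount of order $\mu^{-2}$ as $\mu\to\infty$. Since $\Pr[F<F_1]$ is exponentially small, the test again over-rejects.

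**Part (b).** The first claim follows from (5), because $c=c_0$ near $q$.

By Section 4.5, choose $d'<z$ such that $\max\{w_0,zh+d'\}$ has conditional rejection probability at most $\alpha$ for all $Q$. Take $d\in(d',z)$. Let $g$ be the supremum of the tangent lines to $w_C$ at points of $[H,\infty)$. Then $g=w_C$ on $[H,\infty)$, and $zh\le g\le zh+d$ if $H$ is large. Consider the convex rule
$$w=\max\{w_0,\ (z-\epsilon)h+d,\ g\},\qquad 0<\epsilon<z.$$
It equals $w_0$ near 0 and $w_C$ for large $h$.

By (9), $p_w(Q)\le\alpha$ for all $Q$ above some $Q_2$ that does not depend on $\epsilon$.

For $Q\le Q_2$, every rejection has $|\tau|>z/2$, because $w\ge z\max\{1,h\}$. So it has $h\le Q_2/y(z/2)$. On that range $w\ge\max\{w_0,zh+d'\}$ when $\epsilon$ is small, and again $p_w(Q)\le\alpha$. Result 1 completes the proof. ∎

### 4.7 The 5 percent level for large $\nu$: Result 2(c)

Take $d=0$, so that $w\ge\underline w:=\max\{b_0(1+h),\ zh\}$. Begin with $\nu=\infty$, where $z\approx1.959964$ and $b_0\approx1.644854$. There are three ranges of $Q$.

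**Range $Q\le9.5$.** A rejection of the third kind requires
$$Q\ge\inf_{h>1}h\,y\Big(b_0\frac{h+1}{h-1}\Big)=(3+2\sqrt2)b_0>9.58. \tag{10}$$
So there are none, and $p_w(Q)\le\alpha$.

**Range $9.5\le Q\le12.25$.** Under $\underline w$, a positive rejection requires $\tau(1+\tau/Q)>z$. A negative rejection requires either $|\tau|>Q$ or $|\tau|(Q-|\tau|)/(Q+|\tau|)>b_0$. Both expressions are monotone in $Q$, which gives the following bounds.

| $Q$ | Accepted values of $\tau$ include | $p_{\underline w}(Q)$ is below |
|---|---|---|
| $[9.5,\ 10.6]$ | $[-2.860,\ 1.667]$ | 0.04989 |
| $[10.6,\ 11.4]$ | $[-2.632,\ 1.690]$ | 0.04977 |
| $[11.4,\ 11.9]$ | $[-2.535,\ 1.704]$ | 0.04982 |
| $[11.9,\ 12.25]$ | $[-2.479,\ 1.713]$ | 0.04995 |

**Range $Q\ge12.25$.** Here $p_{\underline w}(Q)\le S(a)+S(b)$, where $a$ and $b$ are the smallest positive roots of $a(1-a/Q)=z$ and $b(1+b/Q)=z$. At $Q=12.25$ we have $a\approx2.44994$, $b\approx1.71880$ and $S(a)+S(b)<0.04998$.

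Put $s=(a-b)/(a+b)$. It increases with $1/Q$, and $s^2<0.031$ on this range. Also $(a+b)/2=z(1+s^2)/(1-s^2)$. The derivative of $S(a)+S(b)$ in $1/Q$ is
$$\frac{b^2\varphi(b)}{1+2b/Q}-\frac{a^2\varphi(a)}{1-2a/Q}.$$
Comparing logarithms shows that it has the sign of
$$q\Big(\frac{1+s^2}{1-s^2}\Big)^2-\frac{2\operatorname{artanh}s+\operatorname{artanh}((\sqrt2+1)s)-\operatorname{artanh}((\sqrt2-1)s)}{s}.$$
At $s=0$ this equals $q-4<0$.

The first term has derivative at least $4q>15$ in $s^2$. By its power series, $\operatorname{artanh}(js)/s$ has derivative in $s^2$ between 0 and $j^3/[2(1-j^2s^2)]$. So the subtracted term has derivative below 10.

The sign therefore changes at most once, from negative to positive. The sum $S(a)+S(b)$ equals $\alpha$ at $1/Q=0$ and is below $\alpha$ at $Q=12.25$. Hence it is below $\alpha$ on the whole range.

This proves $d_{\infty,0.05}=0$. The resulting function $\max\{c_0,q\}$ is the exact curve at perfect endogeneity, cut off at $1.96^2$. That is the $tF$ function of LMMP.

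**Large finite $\nu$.** The infimum in (10) converges to its value at $\nu=\infty$, which handles $Q\le9.5$. Expansion (9) with $C=0$ handles all $Q$ above some fixed $Q_2$, since $C_\infty$ has a negative limit. On $[9.5,Q_2]$, the function $p_{\underline w}$ is jointly continuous in $(1/\nu,Q)$ and is strictly below $\alpha$ at $\nu=\infty$. By compactness, $d_{\nu,0.05}=0$ for all large $\nu$.

Finally, the functions $w_0$ are uniformly Lipschitz over $\nu\ge2$. Any subsequential limit solves (3) at $\nu=\infty$. It agrees with the solution constructed above near 0 by uniqueness, and everywhere by iteration. So $w_0$ converges, and therefore so does $c$. ∎

## 5 Conclusion and Extensions

Under normal structural errors, the reported $t$ and $F$ statistics and the degrees of freedom suffice for a test of exact size. The original $tF$ procedure is the limiting member of this family.

The proofs use only the joint law of $(u_0,X_0,u_1,X_1)$. They therefore apply whenever the reduced-form estimates are normal and their covariance estimate is an independent Wishart matrix with $\nu$ degrees of freedom, scaled to be unbiased. Limits of this kind arise with a fixed number of large homogeneous clusters (Bester, Conley and Hansen, 2011).

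Some questions remain open. Convexity of the entire curve is proved only for $\alpha\le0.05$, and at larger levels the procedure uses only an initial arc. Result 3 is sharp at the two ends of the range of $F$ but does not establish optimality in between. I have not tabulated $d_{\nu,\alpha}$. Finite-sample guarantees for heterogeneous clusters and for several instruments are not covered.

## References

Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. *Proceedings of the American Mathematical Society* 6, 170–176.

Anderson, T. W., and H. Rubin (1949). Estimation of the parameters of a single equation in a complete system of stochastic equations. *Annals of Mathematical Statistics* 20, 46–63.

Angrist, J., and M. Kolesár (2024). One instrument to rule them all: The bias and coverage of just-ID IV. *Journal of Econometrics* 240. arXiv:2110.10556.

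Baldomá, I., E. Fontich, R. de la Llave, and P. Martín (2007). The parameterization method for one-dimensional invariant manifolds of higher dimensional parabolic fixed points. *Discrete and Continuous Dynamical Systems* 17, 835–865.

Bester, C. A., T. G. Conley, and C. B. Hansen (2011). Inference with dependent data using cluster covariance estimators. *Journal of Econometrics* 165, 137–151.

Dufour, J.-M. (1997). Some impossibility theorems in econometrics with applications to structural and dynamic models. *Econometrica* 65, 1365–1387.

Fefferman, C. (2021). Invariant curves for degenerate hyperbolic maps of the plane. arXiv:2108.04887.

Lee, D. S., J. McCrary, M. J. Moreira, and J. Porter (2020, 2022). Valid *t*-ratio inference for IV. arXiv:2010.05058; revised in *American Economic Review* 112, 3260–3290.

Lee, D. S., J. McCrary, M. J. Moreira, J. Porter, and L. Yap (2023). What to do when you can't use "1.96" confidence intervals for IV. NBER Working Paper 31893.

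Moreira, M. J. (2003). A conditional likelihood ratio test for structural models. *Econometrica* 71, 1027–1048.

Stock, J. H., and M. Yogo (2005). Testing for weak instruments in linear IV regression. In *Identification and Inference for Econometric Models*, Cambridge University Press, 80–108.
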